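# A short proof and a correction of the holonomy classification for pseudo-hyper-Kähler manifolds of index 4

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the weakly irreducible, non-irreducible Berger subalgebras of $\mathfrak{sp}(1,n+1)$, $n\ge1$, by a short direct argument. This reproves Bezvitnaya's theorem on the possible holonomy algebras in signature $(4,4n+4)$, with one necessary change: two families in her list must be enlarged. An explicit metric of signature $(4,12)$ shows that the theorem is false without this change.

## 1. Introduction

### 1.1. Notation

Let $n\geq 1$, and let $V=p\mathbb H\oplus\mathbb H^n\oplus q\mathbb H$ be a right $\mathbb H$-module with a Hermitian form $(\,,)$, linear in the second argument. The form is standard on $\mathbb H^n$, the vectors $p,q$ are isotropic and orthogonal to $\mathbb H^n$, and $(p,q)=1$. Put
$$\langle\,,\rangle=\operatorname{Re}(\,,),\qquad W=p\mathbb H,\qquad (e_1,e_2,e_3)=(i,j,k).$$
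Orthogonal complements refer to $\langle\,,\rangle$. For subspaces of $\mathbb H^n$ they are taken inside $\mathbb H^n$.

The stabilizer of $W$ in $\mathfrak{sp}(V)=\mathfrak{sp}(1,n+1)$ consists of the maps $\xi=(a,A,X,b)$, with $a\in\mathbb H$, $A\in\mathfrak{sp}(n)$, $X\in\mathbb H^n$, $b\in\operatorname{Im}\mathbb H$, given by
$$\xi q=qa+X+pb,\qquad \xi Y=AY-p(X,Y)\quad(Y\in\mathbb H^n),\qquad \xi p=-p\bar a .$$
The elements $(0,0,0,b)$ form an ideal $\mathfrak z$. The quotient by $\mathfrak z$ is $(\mathbb H\oplus\mathfrak{sp}(n))\ltimes\mathbb H^n$, where $\kappa=(a,A)$ acts by
$$\kappa\cdot X=AX-Xa .$$
This operator is the scalar $-\operatorname{Re}a$ plus a skew operator. Also,
$$[(0,0,X,b),(0,0,X',b')]=(0,0,0,-2\operatorname{Im}(X,X')).\tag{1}$$

For a subalgebra $\mathfrak g\subset\mathfrak{sp}(V)$, let $\mathcal R(\mathfrak g)$ be the space of real-linear maps $R:\Lambda^2V\to\mathfrak g$ satisfying the first Bianchi identity. The algebra is *Berger* if the values of these maps span it. It is *weakly irreducible* if it preserves no proper nonzero nondegenerate real subspace. The holonomy algebra of a locally indecomposable pseudo-hyper-Kähler manifold has both properties, by the theorems of Ambrose–Singer [AS] and Wu [W].

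Call $(Z_1,Z_2,Z_3)$ a *Bianchi triple* if
$$Z_1i+Z_2j+Z_3k=0 .$$
Examples are $(0,Z,Zi)$, $(Zj,0,Z)$ and $(Z,Zk,0)$. So every plane $\operatorname{span}_{\mathbb R}\{Z,Ze_s\}$ is spanned by a Bianchi triple.

A real subspace $L\subset\mathbb H^n$ is *admissible* if it is spanned by the Bianchi triples contained in it and its quaternionic span $L\mathbb H$ is $\mathbb H^n$. Explicitly, the admissible subspaces are the sums
$$L=\sum_r\operatorname{span}_{\mathbb R}\{X_r,\;Y_r,\;Y_ri-X_rj\},\tag{2}$$
where $X_r,Y_r$ are any vectors that together span $\mathbb H^n$ over $\mathbb H$.

### 1.2. Results

Take a subalgebra $\mathfrak k\subset\mathbb H\oplus\mathfrak{sp}(n)$, a real subspace $T\subset\mathbb H^n$, and a linear map $\psi:\mathfrak k\to T^\perp$ vanishing on $[\mathfrak k,\mathfrak k]$. Let $\mathfrak a$ be the projection of $\mathfrak k$ to $\mathbb H$, and put
$$\mathfrak g(\mathfrak k,T,\psi)=\{(a,A,\psi(a,A)+X,b):\ (a,A)\in\mathfrak k,\ X\in T,\ b\in\operatorname{Im}\mathbb H\}.$$

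**Theorem A.** *A subalgebra of $\mathfrak{sp}(1,n+1)$, $n\ge1$, is a weakly irreducible, non-irreducible Berger algebra if and only if it is $\mathrm{Sp}(1,n+1)$-conjugate to some $\mathfrak g(\mathfrak k,T,\psi)$ of one of the following types. The types are numbered by $\dim\mathfrak a$, and $0\le m\le n$.*

- **Type 0.** $\mathfrak a=0$, $\ \mathfrak k\cdot\mathbb H^n\subset T$, *and $T\oplus\psi(\mathfrak k)$ is admissible.*
- **Type 2.** $\mathfrak a=\mathbb C$, $\ \mathfrak k\subset\mathbb C\oplus\mathfrak{sp}(m)$, $\ \psi=0$, *and $T=\mathbb H^m\oplus L_1$, where $L_1i=L_1$ and $L_1\oplus L_1j=\mathbb H^{n-m}$.*
- **Type 3.** $\mathfrak a=\operatorname{Im}\mathbb H$, $\ T=\mathbb H^m\oplus(\operatorname{Im}\mathbb H)^{n-m}$, *and every element of $\mathfrak k$ has the form $(a,\operatorname{diag}(B,a1_{n-m}))$ with $B\in\mathfrak{sp}(m)$.*
- **Type 4.** $\mathfrak a=\mathbb H$, $\ T=\mathbb H^n$, $\ \psi=0$.

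*In particular, every non-irreducible holonomy algebra of a locally indecomposable pseudo-hyper-Kähler manifold of signature $(4,4n+4)$ is conjugate to one of these.*

**Theorem B.** *There is a polynomial, locally indecomposable pseudo-hyper-Kähler metric of signature $(4,12)$ on $\mathbb R^{16}$ with holonomy algebra $\mathfrak g(0,L,0)$, where*
$$L=(\mathbb R+\mathbb Ri)\oplus(\mathbb R+\mathbb Rj)\subset\mathbb H^2 .$$
*This algebra is not conjugate, even in $\mathrm{GL}(16,\mathbb R)$, to any algebra in Theorems 1 and 2 of* [B].

### 1.3. Previous work and what is new

Weakly irreducible subalgebras in Lorentzian signature were described by Bérard-Bergery and Ikemakhen [BI]. Lorentz–Kähler holonomy algebras were classified by Galaev [G]. For $\mathfrak{sp}(1,n+1)$ with $n\ge1$, the only classification of Berger algebras that I know is Bezvitnaya's [B, Theorem 2]. Its proof uses:

- a classification of weakly irreducible subalgebras through transitive similarity groups [B1];
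- the Dlab–Ringel classification of real subspaces of quaternionic spaces [DR];
- a parametrization of all curvature tensors of the stabilizer of $W$, building on the case $n=0$ [B2];
- a case analysis of the resulting subspaces and algebras.

The proof below needs none of these. Beyond elementary Lie theory, it uses only Whitehead's first lemma and the weights of $\mathfrak{sp}(1)$-modules. The main new step is Lemma 2. It expresses $A$ in terms of $a$ on the orthogonal complement of the space of $X$-components, with no information needed about the shape of that space. The converse follows for all types from one formula for a curvature tensor.

By Theorem B, the theorem of [B] cannot be proved exactly as printed. Section 4 shows that Theorem A gives all its families I.1–V.2, with arbitrary admissible subspaces allowed in families II and IV. The conjugating group is also reduced from $\mathrm{SO}(4,4n+4)$ to $\mathrm{Sp}(1,n+1)$. Like [B], we do not decide which of the Berger algebras are realized by metrics.

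Some ingredients are not new, although we prove them here. The invariant line, parts (i) and (ii) of Lemma 1, and the condition of being spanned by Bianchi triples all occur in [B]. The normal form in §2.1 is an analogue of those in [BI, G].

## 2. Proof of Theorem A: necessity

Let $\mathfrak g$ be a weakly irreducible, non-irreducible Berger algebra.

### 2.1. Normal form

The radical $S\cap S^\perp$ of any proper nonzero invariant subspace $S$ is nonzero, invariant and totally isotropic, so it has dimension at most $4$. Start with such a radical $S_0$. Since $\dim V>8$, the subspace $S_0+S_0i$ is proper, and its radical $S_1$ is $i$-stable. Likewise, the radical of $S_1+S_1j$ is an invariant isotropic quaternionic line. After conjugation this line is $W$.

Let $\mathfrak k$ be the projection of $\mathfrak g$ to $\mathbb H\oplus\mathfrak{sp}(n)$, and let
$$T=\{X:(0,0,X,b)\in\mathfrak g\text{ for some }b\}.$$
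The algebra $\mathfrak k$ is reductive, being a subalgebra of a compact Lie algebra. It preserves $T$, and orthogonal complements of $\mathfrak k$-submodules of $\mathbb H^n$ are submodules. For $(a,A,X,b)\in\mathfrak g$, the $T^\perp$-component of $X$ depends only on $\kappa=(a,A)$. Call it $\psi(\kappa)$. Then
$$\psi([\kappa,\kappa'])=\kappa\cdot\psi(\kappa')-\kappa'\cdot\psi(\kappa).$$

On each nontrivial irreducible summand of $T^\perp$, this cocycle has the form $\kappa\mapsto\kappa\cdot Z$. Indeed, if a central element $\kappa_0$ acts nontrivially there, it acts invertibly, and $Z=\kappa_0^{-1}\psi(\kappa_0)$ works. Otherwise the cocycle identity shows that this component of $\psi$ vanishes on the centre, and Whitehead's lemma applies to $[\mathfrak k,\mathfrak k]$.

Conjugation by $\exp(0,0,Z,0)$ subtracts $\kappa\cdot Z$ from $\psi(\kappa)$. So we may assume that $\mathfrak k$ annihilates $U=\psi(\mathfrak k)$. Then $\psi$ vanishes on $[\mathfrak k,\mathfrak k]$. Put
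$$L=T\oplus U,\qquad K=L^\perp,\qquad N=\sum_{(a,A)\in\mathfrak k}A\,\mathbb H^n .$$
Thus $L$ is the space of all $X$-components of elements of $\mathfrak g$, and $N$ is a quaternionic subspace. We have
$$\mathfrak k\cdot L\subset T,\qquad \mathfrak k\cdot K\subset K,\qquad L\mathbb H=\mathbb H^n .\tag{3}$$
For the last equality, note that $AX=\kappa\cdot X+Xa$, so each $A$ preserves $L\mathbb H$. Hence $(L\mathbb H)^\perp$ is a positive definite $\mathfrak g$-invariant subspace, and must be zero.

### 2.2. Curvature identities

Every $R\in\mathcal R(\mathfrak g)$ has the pair symmetry $\langle R(u,v)x,y\rangle=\langle R(x,y)u,v\rangle$. It gives
$$R(u\lambda,v)=R(u,v\bar\lambda)\qquad(\lambda\in\mathbb H).\tag{4}$$
Since $\mathfrak g$ is Berger, it also gives
$$\langle\mathfrak gx,y\rangle=0\iff R(x,y)=0\ \text{ for all }R\in\mathcal R(\mathfrak g).\tag{5}$$

Put $J_e=R(ue,v)ue$. By (4), the Bianchi identities for $(u,ui,vi)$, $(u,uj,vj)$ and $(ui,uj,vk)$ read
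$$R(u,ui)vi=-J_1-J_i,\qquad R(u,uj)vj=-J_1-J_j,\qquad R(u,uk)vk=J_i+J_j .$$
Their sum is
$$\sum_{s=1}^3R(u,ue_s)\,ve_s=-2R(u,v)u .\tag{6}$$

For $R\in\mathcal R(\mathfrak g)$, write $R(q,qe_s)=(a_s,A_s,X_s,b_s)$.

**Lemma 1.**

(i) *$(a_s)$ and $(X_s)$ are Bianchi triples.*

(ii) *For $Y\in\mathbb H^n$, the $X$-component of $R(q,Y)$ is $-\frac12\sum_s A_sYe_s$.*

(iii) *For $x\in W^\perp$ and $v\in V$, the element $R(x,v)$ has $a$-component zero and $X$-component in $N$.*

(iv) *As $R$ varies, the $a_s$ span $\mathfrak a$, and $L\subset N+\operatorname{span}\{X_s\}$.*

*Proof.* Parts (i) and (ii) are (6) with $u=q$ and with $v=q$ or $v=Y$.

For (iii), let $w\in W$. By (5), $R(w,x)=0$, so the Bianchi identity gives $R(x,v)w=R(w,v)x$. This expression $F(x,w)$ is therefore $\mathbb H$-linear in both $x$ and $w$. Then
$$F(x,w)ij=F(xi,wj)=F(x,w)ji,$$
so $F=0$ and the $a$-component vanishes. For the $X$-component, by (4) it suffices to take $v=q$ or $v\in W^\perp$. The first case follows from (6). In the second,
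$$R(x,v)q=R(q,v)x-R(q,x)v\in N+W .$$

By (4), the image of $R$ is spanned by the values in (iii) and the $R(q,qe_s)$. This gives (iv). ∎

### 2.3. The key lemma

Let $\pi:\mathbb H^n\to L$ be the orthogonal projection.

**Lemma 2.** *For all $Y\in K$, $(a,A)\in\mathfrak k$ and $R\in\mathcal R(\mathfrak g)$,*
$$AY=\pi(Ya),\tag{7}$$
$$\sum_s\pi(Ya_s)\,e_s=0 .\tag{8}$$

*Proof.* Let $Y,Y'\in K$. We first show that $R(Y,Y')=0$.

By (5), $R(q,Y)=R(q,Y')=0$. The Bianchi identity gives $R(Y,Y')q=0$, so only the $A$-component of $R(Y,Y')$ can be nonzero.

Let $X\in L$ and $Z,Z'\in\mathbb H^n$. The element $R(Z,Z')$ has $a=0$, so by (3) its $A$-component preserves $L$. Hence
$$\langle R(X,Y)Z,Z'\rangle=\langle R(Z,Z')X,Y\rangle=0 .$$
Thus $R(X,Y)$ maps $\mathbb H^n$ into $W$, and so does $R(X,Y')$. By the Bianchi identity, $R(Y,Y')X\in W$. So the $A$-component of $R(Y,Y')$ annihilates $L$, and hence $L\mathbb H=\mathbb H^n$. This proves $R(Y,Y')=0$.

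Now (5) gives $AY\in K^\perp=L$. Since $AY-Ya\in K$ by (3), we obtain (7). Finally, (8) follows from (7), Lemma 1(ii) and $R(q,Y)=0$. ∎

### 2.4. The four types

A nonzero Bianchi triple cannot lie in a real line, so $\dim\mathfrak a\ne1$ by Lemma 1. The subalgebra $\mathfrak a\subset\mathbb H$ is therefore $0$, $\operatorname{Im}\mathbb H$, $\mathbb H$, or $\mathbb R+\mathbb Re$ for an imaginary unit $e$. In the last case we arrange $e=i$ by replacing $p,q$ with $p\lambda,q\lambda$ for a suitable unit quaternion $\lambda$. This preserves the normal form of §2.1.

An element of $\mathfrak k$ with $\operatorname{Re}a\ne0$ acts invertibly on $\mathbb H^n$. So if $\mathfrak a=\mathbb C$ or $\mathbb H$, then $U=0$ and $T=L$.

Let $M=(K\mathbb H)^\perp$. This is the largest quaternionic subspace of $L$.

**Case $\mathfrak a=0$.** By (7), each $A$ annihilates $K\mathbb H$. Hence $A\mathbb H^n=AM\subset T$ by (3), that is, $N\subset T$. The quaternionic space $N$ is spanned by Bianchi triples, so Lemma 1 and (3) show that $L$ is admissible. This is type 0.

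**Case $\mathfrak a=\mathbb C$.** Choose $R$ such that $a_s=r_s+t_si$, with $r_s,t_s$ real and not all $t_s$ zero. For $Y\in K$, equation (8) reads
$$\pi(Yi)\sum_st_se_s=0 .$$
So $Ki=K$ and $Li=L$. By (7), each $A$ annihilates $K\mathbb H$. Conjugating by $\mathrm{Sp}(n)$, we may take $M=\mathbb H^m$, and then $\mathfrak k\subset\mathbb C\oplus\mathfrak{sp}(m)$.

Put $L_1=L\cap\mathbb H^{n-m}$. The space $L_1\cap L_1j$ is quaternionic, so it is zero by the maximality of $M$. Also $L_1+L_1j=\mathbb H^{n-m}$ by (3). This is type 2.

**Case $\mathfrak a\supset\operatorname{Im}\mathbb H$.** Since $\mathfrak k$ is reductive, it contains a subalgebra $\mathfrak s$ that projects isomorphically onto $\operatorname{Im}\mathbb H$. For $\kappa=(a,A)\in\mathfrak s$ and $Y\in K$, equation (7) gives
$$|\kappa\cdot Y|^2+|AY|^2=|a|^2|Y|^2 .$$
In the irreducible complex $\mathfrak{sp}(1)$-module of dimension $d+1$, a unit imaginary quaternion has an eigenvalue of modulus $d$. So only $d=0$ and $d=1$ occur in $K\otimes\mathbb C$.

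On the part $K_1\subset K$ with $d=1$, the skew operator $\kappa$ has square $-|a|^2$. For $Y\in K_1$ we therefore get $AY=0$ and $Ya=-\kappa\cdot Y\in K_1$. Thus $K_1$ is a quaternionic subspace orthogonal to $L$, and $K_1=0$ by (3).

So $\mathfrak s$ annihilates $K$, and $Ya=AY\in L$ for imaginary $a$. It follows that for every $(a,A)\in\mathfrak k$,
$$AY=\pi(Ya)=Y\operatorname{Im}a\qquad(Y\in K).\tag{9}$$

If $K\ne0$, then (8) gives $\sum(\operatorname{Im}a_s)e_s=0$. Together with $\sum a_se_s=0$, this forces every $\operatorname{Re}a_s$ to vanish. Hence $\mathfrak a=\mathbb H$ implies $K=0$. This is type 4.

If $\mathfrak a=\operatorname{Im}\mathbb H$, then by (9) the algebra $\mathfrak k$ annihilates $T^\perp=K\oplus U$. That is, $AY=Ya$ on $T^\perp$. For $Y,Y'\in T^\perp$,
$$0=(AY,Y')+(Y,AY')=(Y,Y')a-a(Y,Y')$$
for all imaginary $a$, so $(Y,Y')$ is real. A real orthonormal basis of $T^\perp$ is therefore orthonormal over $\mathbb H$. Conjugating by $\mathrm{Sp}(n)$, we may take $T^\perp=0\oplus\mathbb R^{n-m}$. This is type 3.

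### 2.5. The algebra contains $\mathfrak z$

Suppose it does not. Choose an imaginary unit $e$ orthogonal to every $b$ with $(0,0,0,b)\in\mathfrak g$. Since $(X,Xe)=|X|^2e$, equation (1) gives
$$T\cap Te=0 .$$
Two three-dimensional subspaces of a quaternionic line meet nontrivially. So $T$ contains no space $Z\operatorname{Im}\mathbb H$ with $Z\ne0$. This excludes types 3 and 4. In types 0 and 2 we have $N\subset T$, so $N=0$. In type 0 this means $\mathfrak k=0$, so $L=T$ in both types.

By Lemma 1(iii), $R(q,Z)\in\mathfrak g\cap\mathfrak z$ for every $Z\in\mathbb H^n$. Hence
$$\langle R(q,qe)q,Z\rangle=\langle R(q,Z)q,qe\rangle=0 .$$
Lemma 1 holds for any oriented orthonormal basis $(e_1,e_2,e_3)$ of $\operatorname{Im}\mathbb H$. Take one with $e_1=e$. We have just shown that $X_1=0$. The triple relation then gives $X_3=X_2e\in T\cap Te=0$. So all $X_s$ vanish, and $L=0$ by Lemma 1(iv). This contradicts (3).

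Hence $\mathfrak z\subset\mathfrak g$, and $\mathfrak g=\mathfrak g(\mathfrak k,T,\psi)$. ∎

## 3. Proof of Theorem A: sufficiency

Let $\mathfrak g=\mathfrak g(\mathfrak k,T,\psi)$ be of one of the four types. Put $U=\psi(\mathfrak k)$ and $L=T\oplus U$. In every type, $\mathfrak k$ preserves $T$ and annihilates $U$. (In type 0, a skew operator with image in $T$ annihilates $T^\perp$.) So $\mathfrak g$ is a subalgebra. It preserves $W$, so it is not irreducible.

### 3.1. Weak irreducibility

Let $V=V_1\oplus V_2$ be an invariant orthogonal decomposition, with $V_1\not\subset W^\perp$. For $v\notin W^\perp$, the space $\mathfrak zv$ is a three-dimensional subspace of $W$, and any two such spaces meet nontrivially. Hence $V_2\subset W^\perp$ and $W\subset V_1$.

Take $Y+w\in V_2$, with $Y\in\mathbb H^n$ and $w\in W$. Applying $(0,0,X,0)$ with $X\in T$ gives $p(X,Y)\in W\cap V_2=0$. So $Y\perp T\mathbb H$. In types 2, 3 and 4 this gives $Y=0$. In type 0 it gives $AY=0$ for all $(0,A)\in\mathfrak k$. The same argument then applies to every element of $\mathfrak g$, and gives $Y\perp L\mathbb H=\mathbb H^n$. In all cases $V_2\subset W$, so $V_2=0$.

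### 3.2. A formula for curvature tensors

Define $u\wedge v\in\mathfrak{sp}(V)$ by $(u\wedge v)x=v(u,x)-u(v,x)$. Then
$$u\lambda\wedge v=u\wedge v\bar\lambda,\qquad p\wedge(qa+X+pc)=(a,0,X,2\operatorname{Im}c).$$
For $\xi\in\mathfrak{sp}(V)$ put
$$R_\xi(u,v)=2\langle\xi u,v\rangle\,\xi+\xi u\wedge\xi v .$$
This formula is suggested by the classical description of hyper-Kähler curvature tensors as quartic forms (see [AC]), in which one can square a quadratic form.

We check the Bianchi identity directly. The vector $(\xi u\wedge\xi v)x$ is the sum of
$$\langle Su,x\rangle Sv-\langle Sv,x\rangle Su$$
over the four operators $S:u\mapsto\xi ue$, $e\in\{1,i,j,k\}$. The cyclic sum of this expression equals the cyclic sum of $(\langle Sv,u\rangle-\langle Su,v\rangle)Sx$. For $e=i,j,k$, the operator $S$ is symmetric and the sum vanishes. For $e=1$, it cancels the cyclic sum of $2\langle\xi u,v\rangle\xi x$.

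So $R_\xi\in\mathcal R(\mathfrak{sp}(V))$. The same holds for its polarization
$$R_{\eta,\zeta}(u,v)=2\langle\eta u,v\rangle\zeta+2\langle\zeta u,v\rangle\eta+\eta u\wedge\zeta v+\zeta u\wedge\eta v .$$

### 3.3. The Berger property

Let $\mathfrak b\subset\mathfrak g$ be the span of the values of all elements of $\mathcal R(\mathfrak g)$. Put $\zeta_s=(0,0,0,e_s)$. The tensor $R_{\zeta_s}$ takes values in $\mathfrak z$, and $R_{\zeta_s}(q,qe_s)=4\zeta_s$. So $\mathfrak z\subset\mathfrak b$.

**Lemma 3.** *Let $\xi_s=(a_s,A_s,X_s,b_s)\in\mathfrak g$ for $s=1,2,3$. If $(a_s)$ and $(X_s)$ are Bianchi triples, then each $\xi_s$ lies in $\mathfrak b$.*

*Proof.* Put
$$\eta_s=(a_s/6,\;A_s/2,\;X_s/6,\;0),\qquad R=\sum_sR_{\eta_s,\zeta_s}.$$
We have $\zeta_sq=pe_s$, $\ \zeta_sW^\perp=0$, $\ \sum_s\eta_sqe_s=0$ and $e_te_s=-e_se_t-2\delta_{st}$. Let $x,y\in W^\perp$, and let $Y$ be the $\mathbb H^n$-component of $y$. Modulo $\mathfrak z$,
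$$\begin{aligned}
R(x,y)&\equiv0,\\
R(q,y)&\equiv\sum_s pe_s\wedge\eta_sy\equiv\Big(0,0,-\tfrac12\sum_sA_sYe_s,0\Big),\\
R(q,qe_t)&\equiv2\eta_t-2\,p\wedge\sum_s\eta_sq\,e_te_s=2\eta_t+4\,p\wedge\eta_tq\equiv\xi_t .
\end{aligned}$$
By (4), these values span the image of $R$. It remains to check that $\sum_sA_sYe_s\in T$, so that $R\in\mathcal R(\mathfrak g)$.

In types 0, 2 and 4, the quaternionic space $A_s\mathbb H^n$ lies in $T$. In type 3, each of the last $n-m$ coordinates has the form $\sum_s a_sce_s$ with $c\in\mathbb H$. Its real part is $\operatorname{Re}(c\sum_s e_sa_s)$. This vanishes because the $a_s$ are imaginary, so that $\sum e_sa_s=\overline{\sum a_se_s}=0$. ∎

Let $\Lambda\subset\mathbb H\oplus\mathbb H^n$ be the image of $\mathfrak g$ under $(a,A,X,b)\mapsto(a,X)$. Lemma 3 with $\xi_2=\xi_3=0$ shows that the kernel of this map lies in $\mathfrak b$. By Lemma 3 again, it suffices to show that $\Lambda$ is spanned by Bianchi triples.

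- In type 0, $\Lambda=L$ is admissible.
- In types 2 and 4, $\Lambda=\mathfrak a\oplus T$ is $i$-stable, so it is a sum of planes $\operatorname{span}\{Z,Zi\}$.
- In type 3, $[\mathfrak k,\mathfrak k]$ projects onto $\operatorname{Im}\mathbb H$ and is annihilated by $\psi$. So $\Lambda=\operatorname{Im}\mathbb H\oplus L$, where $L=T+U\mathbb H$. This is a sum of spaces $Z\mathbb H$ and $Z\operatorname{Im}\mathbb H$, each of which is a sum of planes $\operatorname{span}\{Z',Z'e_s\}$.

Hence $\mathfrak b=\mathfrak g$, and Theorem A is proved. ∎

## 4. The explicit list

### 4.1. Comparison with [B, Theorem 2]

The paper [B] uses left scalars. To pass to its notation, put $\lambda v=v\bar\lambda$ and replace $a$ by $-a$.

In types 2, 3 and 4, regard $\mathfrak k$ as a subalgebra of $\mathfrak a\oplus\mathfrak{sp}(m)$, with $m=n$ in type 4. Let $\mathfrak h$ be its projection to $\mathfrak{sp}(m)$, and let $\mathfrak a_0=\mathfrak k\cap\mathfrak a$. Then $\mathfrak a_0$ is an ideal of $\mathfrak a$. The algebra $\mathfrak k$ is the sum of $\mathfrak a_0$ and the graph of a homomorphism from $\mathfrak h$ onto a complementary ideal. Listing the ideals gives the families of [B]:

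| Type | $\mathfrak a_0$ | Families, respectively |
|---|---|---|
| 4 | $\mathbb H,\ \mathbb R,\ \operatorname{Im}\mathbb H,\ 0$ | I.1, I.2, I.3, I.4 |
| 2 | $\mathbb C,\ \mathbb R,\ \mathbb Ri,\ 0,\ \mathbb R(\alpha+i)$ with $\alpha\neq0$ | I.1, I.2, I.3, I.4, I.5 |
| 3, $m=n$ | $\operatorname{Im}\mathbb H,\ 0$ | I.3, I.4 |
| 3, $m<n$, $\psi=0$ | $\operatorname{Im}\mathbb H,\ 0$ | III.1, III.2 |
| 3, $\psi\ne0$ | $\operatorname{Im}\mathbb H,\ 0$ | V.1, V.2 |

The space $L_1$ is called $\mathbb C^{n-m}$ in [B]. The form of V.2 used there results from splitting $\mathfrak k$ into the kernel of $\mathfrak k\to\mathfrak a$ and a complementary ideal. Family I.4 requires $\dim\mathfrak a\ne1$. This condition is stated in Theorem 1 of [B], but omitted for $m=n$ in its Theorem 2.

Type 0 gives family II when $\psi=0$, which includes I.4 with $\mathfrak a=0$. It gives family IV when $\psi\ne0$. In these two families, [B] allows only the quaternion-orthogonal sums
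$$L=\mathbb H^m\oplus\operatorname{Im}\mathbb H^{m_1}\oplus\mathbb C^{m_2}\oplus L',\tag{10}$$
where $L'$ is an orthogonal sum of spaces
$$\operatorname{span}_{\mathbb R}\{f_1,\dots,f_l,\ f_1i+f_2j,\ \dots,\ f_{l-1}i+f_lj\},\qquad l\ge2 .$$
All the spaces (10) are admissible: for $L'$, take $X_r=-f_{r+1}$ and $Y_r=f_r$ in (2).

So Theorem A contains the assertion of [B] that the listed algebras are Berger. It also proves that the list is complete once (10) is replaced by (2).

### 4.2. Recognizing admissible subspaces

Formula (2) already lists all admissible subspaces. The following criterion, which is not used elsewhere in the paper, describes them by discrete invariants.

Regard $\mathbb H^n$ as a complex space $E$ under right multiplication. For a real subspace $L$, let $\alpha,\beta:L\otimes\mathbb C\to E$ be the complex-linear extensions of $X\mapsto X$ and $X\mapsto Xj$. By Kronecker's theorem [Ga, Ch. XII], the pair $(\alpha,\beta)$ is a direct sum of blocks. In each block, either one of the two maps is surjective, or the block is
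$$P_d:\quad\mathbb C[t]_{<d}\to\mathbb C[t]_{\le d},\qquad\alpha f=f,\quad\beta f=tf\qquad(d\ge0).$$

**Proposition.** *$L$ is admissible if and only if none of $P_0,P_1,P_2$ occurs.*

*Proof.* Since $L\mathbb H=\operatorname{im}\alpha+\operatorname{im}\beta$, the condition $L\mathbb H=\mathbb H^n$ says that $P_0$ does not occur.

The map $Z\mapsto(Z,Zj)$ extends to an isomorphism $\mathbb H^n\otimes_{\mathbb R}\mathbb C\to E\oplus E$. For $X_s\in L\otimes\mathbb C$ put
$$v_0=-X_2+\sqrt{-1}\,X_3,\qquad v_1=\sqrt{-1}\,X_1,\qquad v_2=-X_2-\sqrt{-1}\,X_3 .$$
The complexified triple relation becomes $\beta v_0=\alpha v_1$, $\ \beta v_1=\alpha v_2$. So $L$ is spanned by Bianchi triples exactly when the source of each block is spanned by such chains.

If $\alpha$ or $\beta$ is surjective on a block, every vector there begins or ends a chain. In $P_d$ with $d\ge1$, the chains are $(f,tf,t^2f)$ with $\deg f<d-2$. They span exactly when $d\ge3$. ∎

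## 5. Proof of Theorem B

### 5.1. The metric

Let $u=z+wj$ and $x=s+tj$ be quaternionic coordinates, with $z,w,s,t\in\mathbb C$. Put $f=z^3$ and $\mu=f\,\overline{f'}$. Define the one-forms
$$\Phi=f'\,dw,\qquad \sigma=dx+f\,dw,\qquad\delta=-\bar\Phi\,x+\tfrac12|f|^2(dw\,j-dz),$$
$$\beta=\tfrac12(\mu\,d\bar z-\bar\mu\,dz)+\big(\mu\,dw-\overline{f''}\,(s\,d\bar z+t\,d\bar w)\big)j .$$
The form $\beta$ takes values in $\operatorname{Im}\mathbb H$, and
$$d\sigma+\Phi\wedge du=0,\qquad d\delta-\bar\Phi\wedge\sigma+\beta\wedge du=0 .\tag{11}$$
The first identity is immediate. For the second, expand using $jc=\bar cj$ for complex $c$. Both $\beta\wedge du$ and $\bar\Phi\wedge\sigma-d\delta$ equal
$$\overline{f''}\,d\bar z\wedge d\bar w\;x+\mu\,d\bar w\wedge dw+\tfrac12\mu\,d\bar z\wedge dz-\tfrac12(\mu\,d\bar z+\bar\mu\,dz)\wedge dw\;j .$$

On $\mathbb H^4$, with coordinates $(v,x_1,x_2,u)$, take two copies of these forms. The first uses $x=x_1$. The second uses $x=x_2$, with $(i,j,k)$ replaced by $(j,k,i)$ throughout, so that $u=z_2+w_2k$ with $z_2,w_2\in\mathbb R+\mathbb Rj$. Both copies satisfy (11). With $n=2$, put
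$$\theta=p\,(dv+\delta_1+\delta_2)+\begin{pmatrix}\sigma_1\\ \sigma_2\end{pmatrix}+q\,du,\qquad
\omega=\Big(0,\,0,\,\begin{pmatrix}\Phi_1\\ \Phi_2\end{pmatrix},\,\beta_1+\beta_2\Big).$$

The form $\theta$ is a $V$-valued coframe, since it is unitriangular in the coordinate differentials. The form $\omega$ takes values in $\mathfrak g=\mathfrak g(0,L,0)\subset\mathfrak{sp}(1,3)$. Equations (11) say that
$$d\theta+\omega\wedge\theta=0 .$$
So $\omega$ is the Levi-Civita connection of the metric $\langle\theta,\theta\rangle$. This metric is pseudo-hyper-Kähler of signature $(4,12)$, and its holonomy algebra lies in $\mathfrak g$.

### 5.2. Its holonomy

In this frame, parallel transport lies in $\exp\mathfrak g$, which acts trivially on $\mathfrak z$ and on $\mathfrak g/\mathfrak z$. By the Ambrose–Singer theorem, it suffices to find curvature values spanning each of these two spaces.

Modulo $\mathfrak z$, the curvature has the two components $d\Phi_r=6z_r\,dz_r\wedge dw_r$. At $u=i$ we have $z_1\ne0$ and $z_2=0$, so the values span the first summand of $L$. At $u=j$ they span the second.

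The form $\omega$ vanishes on the $x$-directions. Contracting the curvature with $\partial/\partial(\operatorname{Re}x_1)$ therefore gives $(0,0,0,-6\bar z_1\,d\bar z_1\,j)$. Its values span $\mathbb Rj+\mathbb Rk\subset\mathfrak z$. The second copy gives $\mathbb Rk+\mathbb Ri$.

So the holonomy algebra is $\mathfrak g$. The space $L$ is admissible, so $\mathfrak g$ is weakly irreducible by §3.1. Since the metric is analytic, every connected open subset has the same holonomy algebra. Hence the metric is locally indecomposable.

### 5.3. It is not in the list of [B]

The algebra $\mathfrak g$ has dimension $7$ and consists of nilpotent endomorphisms. By (1), its derived algebra is $\mathbb Ri+\mathbb Rj\subset\mathfrak z$, of dimension $2$.

An element $(a,A,X,b)$ is nilpotent only if $a=0$ and $A=0$. So a conjugate of $\mathfrak g$ in the list of [B] would be $\mathfrak g(0,\tilde L,0)$, with $\tilde L\subset\mathbb H^2$ a four-dimensional space of the form (10). For $n=2$, either $\tilde L=L'$ has dimension $3$, or
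$$\dim\tilde L=4m+3m_1+2m_2,\qquad m+m_1+m_2=2 .$$
Dimension $4$ forces $m_2=2$, so $\tilde Li=\tilde L$.

The derived algebra of $\mathfrak g(0,\tilde L,0)$ is spanned by the elements $\operatorname{Im}(X,X')$ with $X,X'\in\tilde L$. It contains $i$. It is also stable under $b\mapsto\bar cbc$ for unit complex $c$, and these maps rotate the plane $\mathbb Rj+\mathbb Rk$. Its dimension is therefore $1$ or $3$, not $2$. ∎

The example also locates a faulty step in [B, §4.3]. There the quaternionic structure is changed separately on different summands of $\mathbb H^n$, in order to make them all complex with respect to $i$. As §5.3 shows, this operation need not preserve the isomorphism class of the algebra.
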